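\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbf T}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\toindis}{\overset d\longrightarrow}
\newcommand{\toinp}{\overset{\mathbb P}{\longrightarrow}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{On the height of exponentially height-penalized random trees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

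\begin{document}
\maketitle

\begin{abstract}
Sample a plane tree with $n$ vertices with probability proportional to $e^{-\mu_n h}$, where $h$ is its height. Addario-Berry, Corsini, Maitra and \"Unel proved that the height is asymptotic to $(2\pi^2n/\mu_n)^{1/3}$ when $1/\sqrt n\ll\mu_n\ll n$. They also found its large deviations in that range, and its Gaussian, discrete Gaussian or Bernoulli fluctuations for $\mu_n\gg1/\sqrt n$. Their proof goes through sharp estimates of the partition function.

We give a short, elementary and self-contained proof of these results, under the same hypotheses. The law of large numbers and the large deviations come from tilting a rough estimate for uniform trees. The fluctuations come from adding an independent geometric variable to the height, which makes its law explicit. The sharp asymptotics of the partition function are not needed, and are recovered as a corollary.
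\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The height is one of the oldest statistics in the study of random trees. For a uniform plane tree with $n$ vertices it is of order $\sqrt n$, as de Bruijn, Knuth and Rice \cite{BKR} showed by counting trees of bounded height. Durhuus and \"Unel \cite{DU} studied what happens when each tree is weighted by an exponential function of its height, and Addario-Berry, Corsini, Maitra and \"Unel \cite{ACMU} then allowed the strength of this weight to vary with $n$.

The main result of \cite{ACMU} describes how the height falls from order $\sqrt n$ to order $1$ as the penalty grows. Its statement is spread over six theorems, which we recall below. The first is a soft consequence of known facts about uniform trees. The other five, which concern penalties strong enough to change the order of the height, contain the difficulty, and our purpose is to give a simpler proof of them. We do not revisit the results of \cite{ACMU} on the width and on the neighbourhood of the root.

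\paragraph{Conventions for trees.} A \emph{tree} means a finite rooted plane tree with $n\geq2$ vertices. Its \emph{height} $h(T)$ is the largest distance from the root to a vertex. The number of trees with $n$ vertices is
\begin{equation}\label{eq:catalan}
\frac1n\binom{2n-2}{n-1}\asymp\frac{4^n}{n^{3/2}}\,.
\end{equation}

\paragraph{Model definition.} Given $\mu=\mu_n$, the \emph{$\mu$-height-biased tree} $\bT_n$ has law
\begin{equation}\label{eq:model}
\pr(\bT_n=T)=\frac{e^{-\mu h(T)}}{Z_n}\,,\qquad Z_n=\sum_Te^{-\mu h(T)}\,,
\end{equation}
where $T$ runs over trees with $n$ vertices. The sum $Z_n$ is the \emph{partition function}. We write $\T_n$ for a uniform tree with $n$ vertices.

\paragraph{Notation.} Limits are taken as $n\to\infty$. For positive sequences, $x_n\ll y_n$ means $x_n/y_n\to0$, and $x_n\sim y_n$ means $x_n/y_n\to1$. We write $x_n=\Omega(y_n)$ if $y_n=O(x_n)$, and $x_n\asymp y_n$ if also $x_n=O(y_n)$. The supremum norm is denoted by $\|\cdot\|$, and the letter $m$ always denotes an integer.

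\subsection{The Brownian regime}

When $\mu=O(1/\sqrt n)$, distances keep their usual order. Let $\mathbf e$ be the standard Brownian excursion. For a continuous $g:[0,1]\to[0,\infty)$ vanishing at $0$ and $1$, let $\mathcal T_g$ be the real tree coded by $g$, equipped with the image of Lebesgue measure.

\begin{theorem}[Scaling limit; {\cite[Theorem 1.1]{ACMU}}]\label{thm:brownian}
Suppose that $\mu\sqrt n\to\alpha\in\R$. Equip $\bT_n$ with its graph distance divided by $\sqrt{2n}$ and with the uniform measure on its vertices. Then $\bT_n$ converges in distribution, in the Gromov--Hausdorff--Prokhorov (GHP) topology, to $\mathcal T_{\mathbf e_\alpha}$, where the law of $\mathbf e_\alpha$ has density proportional to $g\mapsto e^{-\sqrt2\alpha\|g\|}$ with respect to the law of $\mathbf e$.
\end{theorem}

The factor $\sqrt2$ in the density is absent from \cite{ACMU}, but is forced by the scaling $\sqrt{2n}$. For completeness we prove Theorem~\ref{thm:brownian} in Section~\ref{sec:brownian}, by essentially the argument of \cite{ACMU}.

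\subsection{The non-Brownian regime}

As in \cite{ACMU}, we call $1/\sqrt n\ll\mu\ll n$ the \emph{intermediate regime} and $\mu=\Omega(n)$ the \emph{extreme regime}. Set
\[
L=\Big(\frac{2\pi^2n}{\mu}\Big)^{1/3},\qquad
N=\frac{\pi^2n}{L^2}=\frac{\mu L}2=\Big(\frac{\pi^2\mu^2n}4\Big)^{1/3},\qquad
\sigma^2=\frac{L^4}{6\pi^2n}=\frac13\Big(\frac{2\pi^2n}{\mu^4}\Big)^{1/3}.
\]
Since $(L/\sigma)^2=6N$ and $(\mu\sigma)^2=2N/3$, in the intermediate regime we have
\begin{equation}\label{eq:scales}
N\to\infty\,,\qquad 1\ll L\ll\sqrt n\,,\qquad 1/\mu\ll\sigma\ll L\,.
\end{equation}
We begin with the first order of the height and its large deviations.

\begin{theorem}[Law of large numbers; {\cite[Theorem 1.4]{ACMU}}]\label{thm:lln}
If $1/\sqrt n\ll\mu\ll n$, then $h(\bT_n)/L\toinp1$.
\end{theorem}

\begin{theorem}[Large deviations; {\cite[Theorem 1.8]{ACMU}}]\label{thm:ldp}
If $1/\sqrt n\ll\mu\ll n$, then $h(\bT_n)/L$ obeys a large deviation principle with speed $(\mu^2n)^{1/3}$ and good rate function
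\[
\Lambda^*(x)=\Big(\frac\pi2\Big)^{2/3}\frac{(x-1)^2(2x+1)}{x^2}\quad\text{for }x>0\,,\qquad\Lambda^*(x)=\infty\quad\text{for }x\leq0\,.
\]
\end{theorem}

Both are proved in Section~\ref{sec:first}. The nature of the fluctuations depends on whether $\sigma$ is large, of constant order, or small. For $x>0$, let $t_x$ be the unique minimizer of the strictly convex function
\[
\lambda_x(s)=xs+\log\Big(1+\tan^2\frac\pi s\Big)=xs-2\log\cos\frac\pi s\,,\qquad s>2\,,
\]
and let $m_x=\max\{\floor{t_x},3\}$, with $m_\infty=3$. We abbreviate
\[
\phi=n\lambda_{\mu/n}\,,\qquad t=t_{\mu/n}\,,\qquad a=m_{\mu/n}\,,\qquad b=\ceil t\in\{a,a+1\}\,.
\]

\begin{theorem}[Gaussian fluctuations; {\cite[Theorem 1.5]{ACMU}}]\label{thm:clt}
If $1/\sqrt n\ll\mu\ll n^{1/4}$, then $(h(\bT_n)-L)/\sigma\toindis\mathcal N(0,1)$.
\end{theorem}

\begin{theorem}[Discrete Gaussian fluctuations; {\cite[Theorem 1.6]{ACMU}}]\label{thm:dclt}
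Suppose that $\mu/n^{1/4}\to\gamma\in(0,\infty)$ and $t-\floor t\to\delta\in[0,1]$, and let $\beta=3(\gamma^2/(4\pi))^{2/3}$. Then $h(\bT_n)-\floor t+2$ converges in distribution to the law on $\Z$ whose mass at $k$ is proportional to $e^{-\beta(k-\delta)^2}$.
\end{theorem}

These two theorems are proved in Section~\ref{sec:gauss}. For the last statement, which is proved in Section~\ref{sec:bern} and includes the extreme regime, define
\[
\delta_n=\mu+2n\log\frac{\cos(\pi/a)}{\cos(\pi/b)}\,,\qquad
\rho(m)=\frac{m\tan^2(\pi/(m+1))}{(m+1)\tan^2(\pi/m)}\,.
\]

\begin{theorem}[Bernoulli fluctuations; {\cite[Theorem 1.11]{ACMU}}]\label{thm:bern}
Suppose that $\mu\gg n^{1/4}$, that $\mu/n\to c\in[0,\infty]$ and that $\delta_n\to\delta\in[-\infty,\infty]$. Let $\rho_0=1$, and $\rho_c=\rho(m_c)$ if $c>0$. Then $h(\bT_n)-a+2$ converges in distribution to the Bernoulli law with parameter
\[
p_{c,\delta}=\frac{\rho_c}{\rho_c+e^{\delta}}\,.
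\]
\end{theorem}

\subsection{Related work and discussion}

For fixed $\mu>0$, the asymptotics of $Z_n$ appear in Guttmann \cite[Section 7]{Gut}, in the language of Dyck paths, and are proved by a saddle point analysis in \cite{DU}. The proof of Theorems~\ref{thm:lln}--\ref{thm:bern} in \cite{ACMU} extends this analysis to varying $\mu$. It starts from the trigonometric formula of \cite{BKR} for trees of bounded height. Its Appendices A and B show that the first term of this formula dominates, using a decomposition along iterated exponentials. Its Appendices C, D and E then find $Z_n$ up to a factor $1+o(1)$ in three ranges of $\mu$. Finally, its Section 4 extracts each limit theorem from ratios of partition functions, through moment generating functions and the G\"artner--Ellis theorem.

We start from the same formula, and replace the rest by three steps.
\begin{enumerate}
\item The inequalities $\sin k\theta\leq k\sin\theta$ and $\cos k\theta\leq\cos^k\theta$ compare the whole formula with its first term in one line. The second is also used in \cite[Appendix B]{ACMU}, for large $k$. Pairing it with the first is what makes a decomposition unnecessary.
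\item After division by \eqref{eq:catalan}, the polynomial prefactor is a power of $N$ and not of $n$. It is therefore negligible at speed $N$, however slowly $N$ grows, and rough bounds give the large deviations in the whole intermediate regime at once.
\item Adding a geometric variable to the height produces a variable whose mass function is explicit up to normalization. The previous step has already confined it to a short window, so Taylor's formula gives all three kinds of fluctuations.
\end{enumerate}

These steps have precedents. The formula \eqref{eq:bkr} is due to \cite{BKR}, and its derivation by diagonalization is classical. The dominance of the first term at heights $o(\sqrt n)$ is remarked on, for related lattice paths, by Bapst and Semerjian \cite[Appendix E]{BS}. Our second step is a bare-hands instance of Varadhan's lemma \cite[Section 4.3]{DZ}. Using a law of large numbers to localize before expanding is the strategy of Bouchot \cite{Bou} for the random walk penalized by its range, where the penalty is assumed to be at least $(\log n)^{3/2}/\sqrt n$. The geometric variable is a probabilistic reading of the summation by parts applied to $Z_n$ in \cite[Appendix B]{ACMU}. It plays the role of the independent Gaussian that Ellis and Newman \cite{EN} add to the Curie--Weiss magnetization.

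\paragraph{Organization of the rest of the paper.} Section~\ref{sec:walks} counts trees of bounded height. Section~\ref{sec:brownian} treats the Brownian regime and is not used afterwards. Section~\ref{sec:height} proves Theorems~\ref{thm:lln}--\ref{thm:bern}, relying only on \eqref{eq:catalan} and Section~\ref{sec:walks}. Appendix~\ref{sec:Z} deduces the asymptotics of $Z_n$.

\section{Counting trees with walks}\label{sec:walks}

Travel around a tree with $n$ vertices from left to right, recording the distance to the root after each edge. The resulting \emph{contour} is a nonnegative walk from $0$ to $0$ with $2n-2$ steps equal to $\pm1$. This is a bijection between trees and such walks, and the height of the tree is the maximum of the walk.

For $m\geq3$, let $A_m$ be the number of trees with $n$ vertices and height at most $m-2$, and let
\[
B_m=\frac{4^n}m\sin^2\Big(\frac\pi m\Big)\cos^{2n-2}\Big(\frac\pi m\Big)\,.
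\]

\begin{lemma}[Trees of bounded height]\label{lem:count}
For all $n\geq2$ and $m\geq3$,
\[
1\leq\frac{A_m}{B_m}\leq\frac{1+r}{(1-r)^3}\,,\qquad\text{where }r=e^{-\pi^2(n-1)/m^2}.
\]
In particular, if $\ell_n\ll\sqrt n$, then $A_m\sim B_m$ uniformly over $3\leq m\leq\ell_n$.
\end{lemma}

\begin{proof}
Put $\theta=\pi/m$. Raising contours by one, $A_m$ counts walks of length $2n-2$ from $1$ to $1$ in the path graph on $\{1,\dots,m-1\}$. The adjacency matrix of this graph has orthonormal eigenvectors $(\sqrt{2/m}\,\sin jk\theta)_{1\leq j<m}$ with eigenvalues $2\cos k\theta$, for $1\leq k<m$. Pairing $k$ with $m-k$ gives
\begin{equation}\label{eq:bkr}
A_m=\frac2m\sum_{k=1}^{m-1}\sin^2(k\theta)\,(2\cos k\theta)^{2n-2}=\frac{4^n}m\sum_{1\leq k<m/2}\sin^2(k\theta)\cos^{2n-2}(k\theta)\,.
\end{equation}
On the right, all terms are positive and $k=1$ contributes $B_m$. For $k\theta\leq\pi/2$, the addition formulas and induction give $0\leq\sin k\theta\leq k\sin\theta$ and $0\leq\cos k\theta\leq\cos^k\theta$. Also $\cos\theta\leq e^{-\theta^2/2}$, by integrating $\tan\theta\geq\theta$. So the $k$-th term is at most $k^2r^{k-1}$ times the first, and $\sum_{k\geq1}k^2r^{k-1}=(1+r)/(1-r)^3$.
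\end{proof}

\section{Proof of the scaling limit in the Brownian regime}\label{sec:brownian}

Let $X_n$ and $\mathbf X_n$ be the contours of $\T_n$ and $\bT_n$, linearly interpolated, parametrized by $[0,1]$ and divided by $\sqrt{2n}$. In this section only, we use three standard results.
\begin{itemize}
\item[(i)] $X_n\toindis\mathbf e$ for the supremum norm \cite[Theorem 2.10]{LGM}.
\item[(ii)] There are $c_1,c_2>0$ with $\pr(h(\T_n)\geq x)\leq c_1e^{-c_2x^2/n}$ for all $n$ and $x\geq0$ \cite[Theorem 1.2]{ADJ}.
\item[(iii)] The map $g\mapsto\mathcal T_g$ is continuous from the supremum norm to the GHP topology \cite{ADH}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:brownian}]
By (ii), the weights $e^{-\mu\sqrt{2n}\|X_n\|}$ are bounded in $L^2$, hence uniformly integrable. So (i) gives, for every bounded continuous $\psi$,
\[
\E[\psi(\mathbf X_n)]=\frac{\E\big[\psi(X_n)e^{-\mu\sqrt{2n}\|X_n\|}\big]}{\E\big[e^{-\mu\sqrt{2n}\|X_n\|}\big]}\longrightarrow\frac{\E\big[\psi(\mathbf e)e^{-\sqrt2\alpha\|\mathbf e\|}\big]}{\E\big[e^{-\sqrt2\alpha\|\mathbf e\|}\big]}=\E[\psi(\mathbf e_\alpha)]\,.
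\]
By (iii), $\mathcal T_{\mathbf X_n}\toindis\mathcal T_{\mathbf e_\alpha}$. Now $\mathcal T_{\mathbf X_n}$ is $\bT_n$ with each edge made into a segment of length $1/\sqrt{2n}$ and mass $1/(n-1)$. Slide the mass of each segment to its endpoint farther from the root. This moves mass by at most $1/\sqrt{2n}$, and yields a measure within total variation distance $1/n$ of the uniform measure on vertices. The GHP distance between $\mathcal T_{\mathbf X_n}$ and the rescaled $\bT_n$ is therefore $O(1/\sqrt n)$.
\end{proof}

\section{Asymptotics of the height in the non-Brownian regime}\label{sec:height}

\subsection{First order behaviour and large deviations}\label{sec:first}

\begin{proof}[Proof of Theorems~\ref{thm:lln} and~\ref{thm:ldp}]
Let $U=h(\T_n)/L>0$. Fix $y>0$ and take $m=\floor{yL}+2$, so that $m\to\infty$ and $\pi^2n/m^2\sim N/y^2\to\infty$. Lemma~\ref{lem:count} and \eqref{eq:catalan} give
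\[
\pr(U\leq y)\asymp\Big(\frac n{m^2}\Big)^{3/2}\cos^{2n-2}\Big(\frac\pi m\Big)=e^{-N(y^{-2}+o(1))}\,.
\]
Since $y^{-2}$ is strictly decreasing, $\pr(x<U\leq y)=e^{-N(y^{-2}+o(1))}$ as well, for any fixed $0\leq x<y$.

As $\mu h(\T_n)=2NU$, the law of $h(\bT_n)/L$ is $\nu_n/\nu_n(\R)$, where $\nu_n(E)=\E[e^{-2NU}\mathbf 1_{\{U\in E\}}]$. Define $f=\infty$ on $(-\infty,0]$ and
\begin{equation}\label{eq:f}
f(y)=2y+\frac1{y^2}=3+\frac{(y-1)^2(2y+1)}{y^2}\qquad\text{for }y>0\,.
\end{equation}
Bounding $e^{-2NU}$ by its values at the endpoints, we get for fixed $0\leq x<y$
\begin{equation}\label{eq:interval}
e^{-N(f(y)+o(1))}\leq\nu_n\big((x,y]\big)\leq e^{-N(f(y)-2(y-x)+o(1))}\,.
\end{equation}

If $O$ is open, every positive $y\in O$ is the right endpoint of some interval $(x,y]\subset O$. Hence $\liminf N^{-1}\log\nu_n(O)\geq-\inf_Of$.

If $F$ is closed, fix $K,\eps>0$ and cut $(0,K]$ into finitely many intervals $(x,x']$ of length at most $\eps$. In each one that meets $F$, apply \eqref{eq:interval} with $y$ the largest point of $F\cap(x,x']$. Since also $\nu_n((K,\infty))\leq e^{-2KN}$, we obtain
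\[
\limsup N^{-1}\log\nu_n(F)\leq-\min\Big\{\inf_Ff-2\eps,\ 2K\Big\}\,,
\]
and the right side tends to $-\inf_Ff$ as $\eps\to0$ and $K\to\infty$.

Taking $O=F=\R$ gives $\nu_n(\R)=e^{-N(3+o(1))}$. So $h(\bT_n)/L$ obeys a large deviation principle with speed $N=(\pi/2)^{2/3}(\mu^2n)^{1/3}$ and rate function $f-3$, whose level sets are compact. This is Theorem~\ref{thm:ldp}. Its upper bound for $F=\{y:|y-1|\geq\eps\}$ gives Theorem~\ref{thm:lln}.
\end{proof}

\subsection{Adding a geometric variable}\label{sec:geometric}

Let $G$ be independent of $\bT_n$, with $\pr(G=j)=(1-e^{-\mu})e^{-\mu j}$ for integers $j\geq0$, and set
\[
M=h(\bT_n)+2+G\,.
\]
The perturbation is small:
\begin{equation}\label{eq:G}
\E[G]=\frac1{e^\mu-1}\leq\frac1\mu\,.
\end{equation}
Its purpose is to cancel the weight in \eqref{eq:model}. Indeed, every tree $T$ of height at most $m-2$ has
\[
\pr(\bT_n=T,\ M=m)=\frac{e^{-\mu h(T)}}{Z_n}(1-e^{-\mu})e^{-\mu(m-2-h(T))}\,,
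\]
which does not depend on $T$. Summing over $T$ yields the exact formula
\begin{equation}\label{eq:M}
\pr(M=m)=\frac{e^\mu(e^\mu-1)}{Z_n}\,e^{-\mu m}A_m\,,\qquad m\geq3\,.
\end{equation}
In view of Lemma~\ref{lem:count}, we will compare this with
\[
q(m)=4^{-n}e^{-\mu m}B_m=\frac{\tan^2(\pi/m)}m\,e^{-\phi(m)}\,.
\]

What we need about $\phi$ can be read from its derivatives,
\begin{equation}\label{eq:derivatives}
\phi'(s)=\mu-\frac{2\pi n}{s^2}\tan\frac\pi s\,,\qquad
\phi''(s)=\frac{4\pi n}{s^3}\tan\frac\pi s+\frac{2\pi^2n}{s^4\cos^2(\pi/s)}\geq\frac{6\pi^2n}{s^4}\,.
\end{equation}
The two sides of the inequality have ratio tending to $1$ as $s\to\infty$. The function $\phi'$ increases from $-\infty$ to $\mu$, and its zero $t$ is a decreasing function of $\mu/n$. So $t$ is bounded in the extreme regime. The equation $\phi'(t)=0$ can be written $(t/L)^3=(t/\pi)\tan(\pi/t)$. In the intermediate regime this gives first $t\geq L\to\infty$, then $(t/L)^3=1+O(L^{-2})$, and hence
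\begin{equation}\label{eq:tL}
t=L+o(1)\,.
\end{equation}

\begin{proposition}[Local law of $M$]\label{prop:window}
In the intermediate and extreme regimes, there is an interval $J=J_n\subset[3,\infty)$, containing $a$ and $b$ for large $n$, such that $\pr(M\in J)\to1$ and, uniformly over $m\in J$,
\begin{equation}\label{eq:local}
\pr(M=m)\sim\frac{q(m)}Q\,,\qquad\text{where }Q=\sum_{m\in J}q(m)\,.
\end{equation}
In the intermediate regime, one can take $J=[t-R_n,t+R_n]$ with $1+\sigma\ll R_n\ll L$. In the extreme regime, one can take $J=[3,R]$ with $R$ fixed.
\end{proposition}

\begin{proof}
In the intermediate regime, Theorem~\ref{thm:lln} together with \eqref{eq:scales}, \eqref{eq:G} and \eqref{eq:tL} shows that $(M-t)/L\toinp0$. Thus $\pr(|M-t|\leq R_n)\to1$ for some $R_n\ll L$. By \eqref{eq:scales}, we may enlarge $R_n$ so that $1+\sigma\ll R_n\ll L$.

In the extreme regime, note that there are at most $4^n$ trees, and that one of them has height $1$. So $\pr(h(\bT_n)>j)\leq4^ne^{-\mu j}$, which tends to $0$ for a large enough fixed integer $j$. Since $\pr(G=0)\to1$ and $t$ is bounded, any large enough $R$ will do.

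In both cases $\max J\ll\sqrt n$. By \eqref{eq:M} and Lemma~\ref{lem:count}, uniformly over $m\in J$,
\begin{equation}\label{eq:unnormalized}
\pr(M=m)\sim\frac{4^ne^\mu(e^\mu-1)}{Z_n}\,q(m)\,.
\end{equation}
Dividing this relation by its sum over $m\in J$ gives \eqref{eq:local}.
\end{proof}

\subsection{Gaussian fluctuations}\label{sec:gauss}

Consider the intermediate regime. Uniformly over $s\in J$ we have $s\sim L$, and therefore
\begin{equation}\label{eq:flat}
\frac{\tan^2(\pi/s)}s\sim\frac{\pi^2}{L^3}=\frac\mu{2n}\,,\qquad\phi''(s)\sim\frac{6\pi^2n}{L^4}=\frac1{\sigma^2}\,.
\end{equation}
Let $w(m)=e^{\phi(t)-\phi(m)}$ for $m\in J$ and $w(m)=0$ otherwise, and let $S=\sum_mw(m)$. Since $\phi'(t)=0$, Proposition~\ref{prop:window} and Taylor's formula give, uniformly over $m\in J$,
\begin{equation}\label{eq:gauss}
\pr(M=m)\sim\frac{w(m)}S\,,\qquad w(m)=\exp\Big(-\big(1+o(1)\big)\frac{(m-t)^2}{2\sigma^2}\Big)\,.
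\end{equation}
Below we write $x_+=\max\{x,0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Here $1\ll\sigma\ll R_n$. By \eqref{eq:gauss}, the step functions $y\mapsto w(\floor{t+\sigma y})$ converge pointwise to $e^{-y^2/2}$, and for large $n$ they are bounded by $e^{-(|y|-1)_+^2/4}$. Dominated convergence gives
\begin{equation}\label{eq:riemann}
\frac1\sigma\sum_{m\leq t+z\sigma}w(m)\longrightarrow\int_{-\infty}^ze^{-y^2/2}\,dy\qquad\text{for every }z\in(-\infty,\infty]\,.
\end{equation}
As $\pr(M\in J)\to1$, it follows that $(M-t)/\sigma\toindis\mathcal N(0,1)$. Finally, $M-t$ differs from $h(\bT_n)-L$ by $G+2+L-t$. This is $o(\sigma)$ in probability, by \eqref{eq:scales}, \eqref{eq:G} and \eqref{eq:tL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dclt}]
Here $1/(2\sigma^2)\to\beta$. By \eqref{eq:gauss}, $w(\floor t+k)\to e^{-\beta(k-\delta)^2}$ for each $k\in\Z$, and for large $n$ these terms are bounded by $e^{-\beta(|k|-1)_+^2/2}$. Hence $S\to\sum_ke^{-\beta(k-\delta)^2}$, and $M-\floor t$ has the stated limit. Since $\mu\to\infty$, we have $M=h(\bT_n)+2$ with probability tending to $1$.
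\end{proof}

\subsection{Bernoulli fluctuations}\label{sec:bern}

\begin{proof}[Proof of Theorem~\ref{thm:bern}]
Again $\pr(G=0)\to1$, so it suffices to study $M-a$. We are in the intermediate regime if $c=0$ and in the extreme regime otherwise. In both cases $\kappa=\inf_J\phi''\to\infty$, and the values of $\tan^2(\pi/s)/s$ on $J$ are within a constant factor $C$ of one another. This follows from \eqref{eq:flat} in the first case, and from \eqref{eq:derivatives} and $J=[3,R]$ in the second.

Let $j\geq1$ be an integer. Since $\phi'(b)\geq0$, we have $\phi(b+j)\geq\phi(b)+\kappa j^2/2$ whenever $b+j\in J$. If $a-j\in J$, then $a>3$, so $a=\floor t$ and $\phi'(a)\leq0$, whence $\phi(a-j)\geq\phi(a)+\kappa j^2/2$. Therefore
\begin{equation}\label{eq:two}
\sum_{m\in J\setminus\{a,b\}}q(m)\leq C\big(q(a)+q(b)\big)\sum_{j\geq1}e^{-\kappa j^2/2}=o(Q)\,,
\end{equation}
and Proposition~\ref{prop:window} gives $\pr(M\in\{a,b\})\to1$.

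If $b=a$ along a subsequence, then $\delta_n=\mu$ along it. So $\delta=\infty$ and $p_{c,\delta}=0$, and the claim holds along that subsequence. We may thus assume that $b=a+1$. Then $\delta_n=\phi(a+1)-\phi(a)$, and
\[
\frac{\pr(M=a+1)}{\pr(M=a)}\sim\frac{q(a+1)}{q(a)}=\rho(a)e^{-\delta_n}\,.
\]
It remains to check that this tends to $\rho_ce^{-\delta}$. The sequence $(\rho(m))_{m\geq3}$ is positive and tends to $1$. This settles the case $\delta=\pm\infty$, and also the case $c=0$, where $a\to\infty$.

If $c>0$ and $\delta$ is finite, then $a$ is bounded. Along any subsequence on which $a$ is constant,
\[
\lambda_{\mu/n}(a+1)-\lambda_{\mu/n}(a)=\delta_n/n\longrightarrow0\,.
\]
This forces $c<\infty$ and $\lambda_c(a+1)=\lambda_c(a)$, so $a<t_c<a+1$ by strict convexity. Hence $a=m_c$ for all large $n$, as required.
\end{proof}

\appendix

\section{The partition function}\label{sec:Z}

The estimates above also contain \cite[Theorem 4.1]{ACMU}, from which the limit theorems were originally derived. Part (2) below is stated there under the additional assumption $\mu\gg(\log n)^{3/2}/\sqrt n$.

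\begin{corollary}[Asymptotics of the partition function]\label{cor:Z}
\leavevmode
\begin{itemize}
\item[\textup{(1)}] If $1/\sqrt n\ll\mu\ll n^{1/4}$, then
\[
Z_n\sim4^ne^\mu(e^\mu-1)\frac{\pi^{5/6}}{2^{1/3}3^{1/2}}\frac{\mu^{1/3}}{n^{5/6}}\,e^{-3N}\,.
\]
\item[\textup{(2)}] If $1/\sqrt n\ll\mu\ll n$, then, with an error term $o(1)$ that is uniform in $m$,
\[
Z_n\sim4^ne^\mu(e^\mu-1)\frac\mu{2n}\,e^{-\phi(t)}\sum_{m\in\Z}\exp\Big(-\big(1+o(1)\big)\frac{(m-t)^2}{2\sigma^2}\Big)\,.
\]
\item[\textup{(3)}] If $\mu\gg n^{1/4}$, then
\[
Z_n\sim4^ne^{2\mu}\sum_{m=a}^b\frac{\tan^2(\pi/m)}m\,e^{-\phi(m)}\,.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Summing \eqref{eq:unnormalized} over $m\in J$ gives $Z_n\sim4^ne^\mu(e^\mu-1)Q$. Part (3) follows from \eqref{eq:two}, after passing to subsequences along which $\mu/n$ converges in $[0,\infty]$. Note that the proof of \eqref{eq:two} made no use of the convergence of $\delta_n$.

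In the intermediate regime, \eqref{eq:flat} gives $Q\sim\frac\mu{2n}e^{-\phi(t)}S$. For (1), we have $S\sim\sqrt{2\pi}\,\sigma$ by \eqref{eq:riemann}. Moreover, with $f$ as in \eqref{eq:f},
\[
3N\leq Nf(t/L)=\mu t+\frac{\pi^2n}{t^2}\leq\phi(t)\leq\phi(L)=3N+O(n/L^4)=3N+o(1)\,.
\]
Substituting the value of $\sigma$ yields (1).

For (2), by \eqref{eq:gauss} it is enough to show that $\sum_{m\notin J}e^{-(m-t)^2/(2\sigma^2)}=o(S)$. Let $u=\max\{\sigma,1\}$. At least $u$ integers satisfy $|m-t|\leq u$, so $S\geq ue^{-u^2/\sigma^2}$ for large $n$. For $j\geq2$, at most $4u$ integers satisfy $ju\leq|m-t|<(j+1)u$, and together they contribute at most
\[
4u\,e^{-j^2u^2/(2\sigma^2)}\leq4S\,e^{1-j^2/2}\,.
\]
Outside $J$ only indices $j\geq\floor{R_n/u}$ occur, and $R_n/u\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} R.~Abraham, J.-F.~Delmas and P.~Hoscheit. Exit times for an increasing L\'evy tree-valued process. \emph{Probab. Theory Related Fields} 159 (2014). arXiv:1202.5463.

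\bibitem{ACMU} L.~Addario-Berry, B.~Corsini, N.~Maitra and M.~\"Unel. On exponentially height-penalized random trees. arXiv:2512.17747, 2025.

\bibitem{ADJ} L.~Addario-Berry, L.~Devroye and S.~Janson. Sub-Gaussian tail bounds for the width and height of conditioned Galton--Watson trees. \emph{Ann. Probab.} 41 (2013), 1072--1087.

\bibitem{BS} V.~Bapst and G.~Semerjian. Lifshitz tails on the Bethe lattice: a combinatorial approach. \emph{J. Stat. Phys.} 145 (2011). arXiv:1104.5637.

\bibitem{Bou} N.~Bouchot. Scaling limits for the random walk penalized by its range in dimension one. arXiv:2202.11953, 2022.

\bibitem{BKR} N.~G.~de Bruijn, D.~E.~Knuth and S.~O.~Rice. The average height of planted plane trees. In \emph{Graph Theory and Computing}, Academic Press, 1972, 15--22.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, second edition. Springer, 1998.

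\bibitem{DU} B.~Durhuus and M.~\"Unel. Trees with exponential height dependent weight. \emph{Probab. Theory Related Fields} 186 (2023). arXiv:2112.06570.

\bibitem{EN} R.~S.~Ellis and C.~M.~Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. \emph{Z. Wahrsch. Verw. Gebiete} 44 (1978), 117--139.

\bibitem{Gut} A.~J.~Guttmann. Analysis of series expansions for non-algebraic singularities. \emph{J. Phys. A} 48 (2015). arXiv:1405.5327.

\bibitem{LGM} J.-F.~Le Gall and G.~Miermont. Scaling limits of random trees and planar maps. In \emph{Probability and Statistical Physics in Two and More Dimensions}, Clay Math. Proc. 15, 2012. arXiv:1101.4856.

\end{thebibliography}

\end{document}
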